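\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\def \ge {\geqslant}
\def \le {\leqslant}


\title[Finite groups and Severi--Brauer surfaces]{A short proof of the classification of finite groups acting on Severi--Brauer surfaces}
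\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shramov's description of the finite groups of
biregular and birational automorphisms of non-trivial Severi--Brauer
surfaces in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{non-trivial Severi--Brauer surface} is a form of the projective
plane over a field~$\KK$ that is not isomorphic to $\PP^2_{\KK}$.
In characteristic zero, the finite groups acting on such surfaces were
determined by C.\,Shramov.

To state his result, write $\mumu_n$ for a cyclic group of order $n$, and
let $\cN$ be the set of positive integers all of whose prime divisors
are congruent to $1$ modulo $3$; in particular, $1\in\cN$.
For $n\in\cN$, a semidirect product $\mumu_n\rtimes\mumu_3$ is called
\emph{balanced} if $\mumu_3$ acts non-trivially on the Sylow $p$-subgroup
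of $\mumu_n$ for every prime $p$ dividing~$n$.

\begin{theorem}[{\cite[Theorem~1.3]{Shramov}}]\label{theorem:main}
Let $S$ range over the non-trivial Severi--Brauer surfaces over all fields of
characteristic zero.
\begin{itemize}
\item[(i)] A positive integer $m$ is the order of an element of $\Bir(S)$
for some $S$ if and only if $m=n$ or $m=3n$ with $n\in\cN$.
Whenever $\Bir(S)$ has an element of order $m$, so does $\Aut(S)$.

\item[(ii)] A finite group embeds into $\Aut(S)$ for some $S$ if and only if
it is isomorphic to one of
$$
\mumu_n,\qquad \mumu_{3n},\qquad \mumu_n\rtimes\mumu_3,\qquad
\mumu_3\times(\mumu_n\rtimes\mumu_3),
$$
where $n\in\cN$ and the semidirect products are balanced.

\item[(iii)] A finite group embeds into $\Bir(S)$ for some $S$ if and only if
it appears in~(ii) or is isomorphic to $\mumu_3^3$.
\end{itemize}
\end{theorem}

The original proof is spread over \cite{Shramov}, \cite{Shramov-SB},
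and~\cite{Shramov-Cubics}. It obtains~(ii) from a bound on the Jordan
constant and separate arguments for elements of order
$p\equiv 2\pmod 3$, elements of order $9$, abelian $p$-groups, $3$-groups,
the groups $\mumu_3^2\times\mumu_p$, and non-balanced products.
A.\,Savelyeva~\cite{Savelyeva} and A.\,Sonina~\cite{Sonina-prime} later
treated biregular automorphisms for division algebras of any odd prime degree.
The method of~\cite{Savelyeva} is to lift a normal subgroup to a finite
subgroup of the division algebra, and to apply the structure theorem for
groups with cyclic Sylow subgroups. The most recent account of the birational
part known to us is~\cite{Sonina-Bir}, which adapts~\cite{Shramov-SB} to
positive characteristic. It relies on the birational classification of
del Pezzo surfaces of Picard rank~$1$, the classification of automorphisms of
cubic surfaces, and the computation of a centralizer in the Weyl
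group~$\mathrm{W}(\mathrm{E}_6)$.

The purpose of this paper is to prove Theorem~\ref{theorem:main} without any
of these ingredients. There are three simplifications.

First, all the arithmetic conditions in the theorem amount to the single
congruence
\begin{equation}\label{eq:congruence}
d^2+d+1\equiv 0\pmod m.
\end{equation}
It expresses the fact that a certain $m$-th root of unity has norm $1$ in a
cyclic cubic extension. The same congruence produces all the biregular
examples at once.

Second, a count of elements shows that every finite group of automorphisms
preserves a cubic subfield of the division algebra. This reduces~(ii) to the
congruence.

Third, if a cubic surface is birational to $S$, then Galois invariants make
the six-dimensional rational representation of its automorphism group in the
Picard group reducible. Together with a remark on eigenvectors,
this forces the group to lie in~$\mumu_3^3$.

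Several ideas are borrowed. The reduction to del Pezzo surfaces of degrees
$3$, $6$, and~$9$, and the use of four fixed points in degree $6$, come
from~\cite{Shramov-SB}. The reduced norm was applied to these questions
in~\cite{SV} and~\cite{Savelyeva}. The count in
Lemma~\ref{lemma:invariant-field} is modelled on the classical one for finite
rotation groups, and Lemma~\ref{lemma:rank} is a form of the familiar Brauer
obstruction to descending a divisor class. The division algebras of
Lemma~\ref{lemma:example-Aut} go back to Hilbert; cyclic algebras with a
transcendental parameter are also used in~\cite{Sonina-prime}.
Realizing $\mumu_3^3$ on a diagonal cubic surface is the idea
of~\cite{Shramov-Cubics}; we replace the study of the $27$ lines by an
explicit map (cf.\ the cubic models in~\cite{BSY}).
The biregular examples of~\cite{Shramov} are defined over number fields.
Theorem~\ref{theorem:main} does not ask for this, and ours are not.

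\smallskip
The paper is organized as follows.
In~\S\ref{section:semidirect} we solve congruence~\eqref{eq:congruence}.
In~\S\ref{section:preliminaries} we list the classical results that we use.
In~\S\ref{section:examples} we realize the groups.
In~\S\ref{section:Aut} we deal with biregular automorphisms.
In~\S\ref{section:Bir} we deal with birational ones and
prove Theorem~\ref{theorem:main}.

\smallskip
\textbf{Notation.}
All fields have characteristic zero. We fix an algebraic closure $\bar{\KK}$
of~$\KK$ and put $\Gamma=\Gal(\bar{\KK}/\KK)$. For a variety $X$ over $\KK$ we
write $\bar{X}=X_{\bar{\KK}}$. The letter $\omega$ stands for a primitive
cube root of unity.

\section{Semidirect products}
\label{section:semidirect}

In this section we rewrite the list of Theorem~\ref{theorem:main} in terms of
congruence~\eqref{eq:congruence}.

\begin{definition}
A pair of integers $(m,d)$ with $m\ge 1$ is \emph{admissible}
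if it satisfies~\eqref{eq:congruence}. In this case we also call $m$
admissible. Since then $d^3\equiv 1\pmod m$, we can form the group
$G(m,d)=\mumu_m\rtimes\mumu_3$ in which a generator of $\mumu_3$ acts on
$\mumu_m$ by raising to the power~$d$.
\end{definition}

\begin{lemma}\label{lemma:admissible}
The admissible integers are the integers $n$ and $3n$ with $n\in\cN$.
The groups $G(n,d)$ are exactly the balanced semidirect products
$\mumu_n\rtimes\mumu_3$, and the groups $G(3n,d)$ are exactly their direct
products with $\mumu_3$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it is enough to solve~\eqref{eq:congruence}
modulo prime powers. Modulo $3$ the only solution is $d\equiv 1$, which gives
the trivial action on $\mumu_3$. There is no solution modulo~$9$, because
$d\equiv 1\pmod 3$ implies $d^2+d+1\equiv 3\pmod 9$.

A prime $p\neq 3$ divides at most one of the two factors of
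$d^3-1=(d-1)(d^2+d+1)$. So $p^r$ divides $d^2+d+1$ if and only if $d$ has
order exactly $3$ in $(\ZZ/p^r\ZZ)^*$. Such a $d$ exists if and only if $3$
divides $p^{r-1}(p-1)$, that is, $p\equiv 1\pmod 3$.
\end{proof}

\section{Preliminaries}
\label{section:preliminaries}

In this section we state the classical results on which the proof depends.

We take the following from \cite[Chapters~2, 4, and~5]{GS}.
Non-trivial Severi--Brauer surfaces $S$ over $\KK$ correspond to central
division algebras $A$ of dimension~$9$ over~$\KK$, and
$\Aut(S)\cong A^*/\KK^*$. Every closed point of $S$ has degree divisible
by~$3$. Every $x\in A\setminus\KK$ generates a cubic extension of $\KK$, which
is its own centralizer in $A$; we call these extensions the \emph{cubic
subfields} of $A$. The reduced norm $\Nrd\colon A^*\to\KK^*$ is a homomorphism
that restricts to the field norm on each cubic subfield.

The next theorem serves only to stay on the same surface $S$ in the last
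sentence of Theorem~\ref{theorem:main}(i).

\begin{theorem}\label{theorem:AW}
Let $S$ and $A$ be as above.
\begin{itemize}
\item[(i)] \textup{(Amitsur, see \cite[\S5.4]{GS})} A Severi--Brauer surface
birational to $S$ corresponds to $A$ or to the opposite algebra.
In particular, its automorphism group is isomorphic to $\Aut(S)$.
\item[(ii)] \textup{(Wedderburn \cite{Wedderburn})} There is an element
$y\in A\setminus\KK$ with $y^3\in\KK$. In particular, $\Aut(S)$ has an element
of order $3$.
\end{itemize}
\end{theorem}

We also need two general geometric results.

\begin{theorem}[{Lang--Nishimura, see \cite[Proposition~IV.6.2]{Kollar}}]
\label{theorem:LN}
If two smooth projective varieties over a field are birational and one of them
has a rational point, then so does the other.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1G]{Iskovskikh}, see also
\cite[Theorem~2.3]{STV}}]\label{theorem:MMP}
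Let $S$ be a geometrically rational surface over $\KK$, and let
$G\subset\Bir(S)$ be a finite group. Then $G$ acts faithfully and biregularly
on a smooth projective surface $X$ birational to $S$ which is either a del
Pezzo surface or a conic bundle over a smooth conic.
\end{theorem}

Finally, we use the standard description of del Pezzo surfaces over
$\bar{\KK}$, see \cite[Chapter~8]{Dolgachev}. The degree $K_X^2$ lies between
$1$ and $9$. In degrees $9$, $6$, and $3$ the surface is the blow-up of $\PP^2$
at $0$, $3$, and $6$ points in general position, respectively. In degree $6$
there are six $(-1)$-curves; they form a hexagon and generate the Picard
group. In degree $3$ the anticanonical system embeds the surface as a cubic
in~$\PP^3$.

\section{Construction of actions}
\label{section:examples}

In this section we realize the groups $G(m,d)$ and $\mumu_3^3$.

\begin{lemma}\label{lemma:example-Aut}
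For every admissible pair $(m,d)$ there is a non-trivial Severi--Brauer
surface $S$ such that $G(m,d)$ embeds into $\Aut(S)$.
\end{lemma}

\begin{proof}
Since $G(1,d)\subset G(3,1)$, we may assume that $m>1$. Let $\xi$ be a
primitive $m$-th root of unity and $x$ a variable. Define an automorphism
$\sigma$ of the field $F=\QQ(\xi)(x)$ by
$$
\sigma(\xi)=\xi^d,\qquad \sigma(x)=\xi x.
$$
Then $\sigma^3(\xi)=\xi$ and $\sigma^3(x)=\xi^{1+d+d^2}x=x$, so $\sigma$ has
order $3$. Let $A$ be the ring of formal Laurent series in $t$ over $F$, with
multiplication twisted by the rule $t\lambda=\sigma(\lambda)t$ for
$\lambda\in F$. It is a division ring with center $\KK=F^{\sigma}((t^3))$,
see \cite[\S14]{Lam}, and $\dim_{\KK}A=9$.

Since $\sigma(x^k)=\xi^kx^k$, the class of $x$ in $A^*/\KK^*$ has order $m$.
The class of $t$ has order $3$, and it is not a power of the class of $x$,
because $t\notin F((t^3))$. Finally,
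$$
txt^{-1}=\xi x=(\xi x^{1-d})\,x^d,
$$
and $\xi x^{1-d}$ is $\sigma$-invariant, so it lies in $\KK$. Thus the classes
of $x$ and $t$ generate a subgroup $G(m,d)$ of $A^*/\KK^*$.
\end{proof}

\begin{lemma}\label{lemma:example-Bir}
There is a non-trivial Severi--Brauer surface $S$ such that $\mumu_3^3$ embeds
into $\Bir(S)$.
\end{lemma}

\begin{proof}
Let $\KK=\CC(a,b)$, where $a$ and $b$ are variables, and let $X\subset\PP^3$ be
the smooth cubic surface
$$
x^3+by^3=a(z^3+bw^3).
$$
The group $\mumu_3^3$ acts faithfully on $X$, multiplying $x$, $y$, and $z$ by
cube roots of unity. The surface has no $\KK$-points. Indeed, for
$x,y,z,w\in\CC[a,b]$ the non-zero terms among $x^3$, $by^3$, $az^3$, $abw^3$
have lexicographically leading monomials whose exponent vectors are distinct
modulo $3$, so they cannot cancel. By Theorem~\ref{theorem:LN}, it remains to
show that $X$ is birational to a Severi--Brauer surface.

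Let $\LL=\KK(\beta)$ with $\beta^3=b$, and let $\sigma\in\Gal(\LL/\KK)$ send
$\beta$ to $\omega\beta$. For $i\in\ZZ/3\ZZ$ put
$$
u_i=x+\omega^i\beta y,\qquad v_i=z+\omega^i\beta w,\qquad
f_i=u_i/v_i\in\LL(X).
$$
Then $f_0f_1f_2=a$ and $\sigma(f_i)=f_{i+1}$. The identities
$\sum\omega^iu_i=\sum\omega^iv_i=0$ give
$$
(f_0-f_2)v_0+\omega(f_1-f_2)v_1=0.
$$
Here $f_1\neq f_2$, since $X_{\LL}$ does not lie on a quadric. Hence
$v_1/v_0\in\LL(f_0,f_1)$. As $u_0,u_1,v_0,v_1$ are coordinates on
$\PP^3_{\LL}$, we get $\LL(X)=\LL(f_0,f_1)$. So
$$
(s_0:s_1:s_2)=(1:f_0:f_0f_1)
$$
is a birational map from $X_{\LL}$ to $\PP^2_{\LL}$. Its $\sigma$-conjugate is
$$
(1:f_1:f_1f_2)=(f_0:f_0f_1:a)=(s_1:s_2:as_0).
$$
Therefore the Galois action on $\LL(X)$ comes from a biregular semilinear
action on $\PP^2_{\LL}$. By Galois descent, the quotient is a Severi--Brauer
surface with function field $\LL(X)^{\sigma}=\KK(X)$.
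\end{proof}

\section{Automorphisms}
\label{section:Aut}

In this section we find the finite subgroups of $A^*/\KK^*$, where $A$ is a
central division algebra of dimension $9$ over $\KK$. We begin with the
commutative analogue.

\begin{lemma}\label{lemma:cubic-field}
Let $\LL/\KK$ be a cubic field extension, and let $C\subset\LL^*/\KK^*$ be a
subgroup of finite order $m$. Then $C$ is cyclic and $m$ is admissible.
If $\sigma$ is a non-trivial automorphism of $\LL/\KK$, then $\sigma$ acts on
$C$ by raising to a power $d$ such that $(m,d)$ is admissible.
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ exists. The map $x\mapsto\sigma(x)/x$ is a
$\sigma$-equivariant embedding of $\LL^*/\KK^*$ into the group of elements of
norm $1$ in $\LL^*$. A finite subgroup of $\LL^*$ is cyclic, so the image
of $C$ is generated by a primitive $m$-th root of unity $\xi$. We have
$\sigma(\xi)=\xi^d$ for some $d$, and
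$$
1=\xi\,\sigma(\xi)\,\sigma^2(\xi)=\xi^{1+d+d^2}.
$$

If $\LL/\KK$ is not Galois, then its Galois closure $\LL'$ is a cyclic cubic
extension of a quadratic extension $\KK'$ of $\KK$. Since $\LL\cap\KK'=\KK$,
the group $C$ embeds into $(\LL')^*/(\KK')^*$, and the first case applies.
\end{proof}

The group $A^*/\KK^*$ acts on $A$ by conjugation and permutes the cubic
subfields. For a subgroup $H\subset A^*/\KK^*$ and a cubic subfield $\LL$, put
$H_{\LL}=H\cap(\LL^*/\KK^*)$. Each non-trivial element of $H$ lies in $H_{\LL}$
for exactly one $\LL$. If $H$ preserves $\LL$, then, since $\LL$ is its own
centralizer,
\begin{equation}\label{eq:stabilizer}
H/H_{\LL}\hookrightarrow\Aut(\LL/\KK),
\end{equation}
and the latter group has order $1$ or $3$.

\begin{lemma}\label{lemma:invariant-field}
Every finite subgroup $G\subset A^*/\KK^*$ preserves a cubic subfield.
\end{lemma}

\begin{proof}
We may assume that $G$ is non-trivial. Let $N$ be the kernel of the
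homomorphism $G\to\KK^*/(\KK^*)^3$ induced by $\Nrd$. If $N$ is trivial, then
$G$ is abelian, and it preserves the cubic subfield determined by any of its
non-trivial elements. So assume that $N$ is non-trivial.

If $x\in A^*$ represents an element of order $3$, then the minimal polynomial
of $x$ has the form $T^3-a$. Hence $\Nrd(x)=a$, and $a$ is not a cube in $\KK$.
Thus $N$ has no elements of order $3$, and $|N|$ is coprime to $3$.

Consider the cubic subfields $\LL$ with $|N_{\LL}|\ge 2$.
By~\eqref{eq:stabilizer}, the stabilizer of such an $\LL$ in $N$ is $N_{\LL}$.
So the fields in the $N$-orbit of $\LL$ account for exactly
$$
\frac{|N|}{|N_{\LL}|}\bigl(|N_{\LL}|-1\bigr)
=|N|-\frac{|N|}{|N_{\LL}|}\ge\frac{|N|}{2}
$$
of the $|N|-1$ non-trivial elements of $N$. There is no room for two orbits.
Hence the displayed number equals $|N|-1$, that is, $N=N_{\LL}$. Thus $\LL$ is
the only cubic subfield with $|N_{\LL}|\ge 2$. Since $N$ is normal in $G$, the
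group $G$ preserves $\LL$.
\end{proof}

\begin{proposition}\label{proposition:Aut}
Every finite subgroup $G\subset A^*/\KK^*$ is isomorphic to $\mumu_m$ or to
$G(m,d)$ for some admissible pair $(m,d)$.
\end{proposition}

\begin{proof}
Let $\LL$ be a cubic subfield preserved by $G$. By
Lemma~\ref{lemma:cubic-field} we have $G_{\LL}\cong\mumu_m$ with $m$
admissible. If $G\neq G_{\LL}$, then $G_{\LL}$ has index $3$
by~\eqref{eq:stabilizer}. Let $y\in A^*$ represent an element
$g\in G\setminus G_{\LL}$. Conjugation by $y$ induces a generator $\sigma$ of
$\Gal(\LL/\KK)$. The element $y^3$ centralizes $\LL$, so it lies in $\LL$; it
commutes with $y$, so it lies in $\LL^{\sigma}=\KK$. Thus $g^3=1$ and
$G=G_{\LL}\rtimes\langle g\rangle$. By Lemma~\ref{lemma:cubic-field} this group
is $G(m,d)$ for an admissible pair $(m,d)$.
\end{proof}

\section{Birational automorphisms}
\label{section:Bir}

In this section we pass from $\Aut(S)$ to $\Bir(S)$ and finish the proof of
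Theorem~\ref{theorem:main}. In the four lemmas below, $S$ is a non-trivial
Severi--Brauer surface over $\KK$, and $X$ is a smooth projective surface
birational to $S$.

\begin{lemma}\label{lemma:points}
The surface $X$ has no points over extensions of $\KK$ of degree coprime
to~$3$. The length of every $\Gamma$-orbit of points, or of smooth rational
curves, on $\bar{X}$ is divisible by $3$.
\end{lemma}

\begin{proof}
The first assertion holds for $S$, and hence for $X$ by
Theorem~\ref{theorem:LN}. A point whose orbit has length $r$ is defined over
an extension of degree $r$. A smooth rational curve whose orbit has length $r$
is a conic over an extension of degree~$r$, so it has a point over an
extension of $\KK$ of degree $r$ or $2r$.
\end{proof}

\begin{lemma}\label{lemma:rank}
If $X$ is a del Pezzo surface of degree $3$ or $6$, then
$\Pic(\bar{X})^{\Gamma}$ has rank at least $2$.
\end{lemma}

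\begin{proof}
Suppose that the rank is $1$. Since $K_X^2$ is square-free, the class $K_X$ is
primitive, and so $\Pic(\bar{X})^{\Gamma}=\ZZ K_X$. Choose a birational map
$X\dashrightarrow S$ over $\KK$. Pulling back the lines of $\bar{S}\cong\PP^2$
gives a linear system $\cM$ on $\bar{X}$ whose members correspond to the lines
bijectively and $\Gamma$-equivariantly. The class of $\cM$ is
$\Gamma$-invariant, so it equals $-kK_X$ for some $k$. Thus $\cM$ is the
projectivization of a $\Gamma$-stable subspace of
$H^0(X,-kK_X)\otimes_{\KK}\bar{\KK}$. By Galois descent this subspace contains
a non-zero $\Gamma$-invariant vector. So $\bar{S}$ contains a
$\Gamma$-invariant line, which contradicts Lemma~\ref{lemma:points} applied
to $S$.
\end{proof}

\begin{lemma}\label{lemma:degree-6}
If $X$ is a del Pezzo surface of degree $6$, then there is an
$\Aut(X)$-equivariant birational morphism from $X$ to a Severi--Brauer surface.
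\end{lemma}

\begin{proof}
If $\Gamma$ permuted the six $(-1)$-curves transitively, then their sum would
span $\Pic(\bar{X})^{\Gamma}\otimes\QQ$, contrary to Lemma~\ref{lemma:rank}.
So by Lemma~\ref{lemma:points} there are two orbits of length $3$. Hence some
element of $\Gamma$ rotates the hexagon by $120^\circ$, and the orbits are the
two triples of pairwise disjoint curves. Either triple can be contracted over
$\KK$, and the result is a Severi--Brauer surface. It remains to check that no
$g\in\Aut(X)$ swaps the triples.

Suppose that $g$ does. It commutes with $\Gamma$, so it acts on the hexagon by
a rotation, and $g^3$ acts by the rotation by $180^\circ$. View $\bar{X}$ as the
blow-up of the three coordinate points of $\PP^2$. The standard Cremona
involution induces the same rotation, and an automorphism preserving all six
curves comes from a diagonal automorphism of $\PP^2$. Therefore $g^3$ acts on
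the complement of the hexagon, which is a torus, as
$(u,v)\mapsto(a/u,b/v)$ for some $a,b\in\bar{\KK}^*$. It has exactly four fixed
points there. They form a $\Gamma$-invariant set, which contradicts
Lemma~\ref{lemma:points}.
\end{proof}

\begin{lemma}\label{lemma:degree-3}
If $X$ is a del Pezzo surface of degree $3$, then every finite subgroup
$G\subset\Aut(X)$ embeds into $\mumu_3^3$.
\end{lemma}

\begin{proof}
Let $V$ be the orthogonal complement of $K_X$ in $\Pic(\bar{X})\otimes\QQ$, so
that $\dim V=6$. The group $G$ acts faithfully on $V$: an element acting
trivially preserves every $(-1)$-curve, and so descends to an automorphism of
$\PP^2$ fixing six points in general position. The subspace $V^{\Gamma}$ is
$G$-invariant. It is non-zero by Lemma~\ref{lemma:rank}. It differs from $V$,
since by Lemma~\ref{lemma:points} no $(-1)$-curve is $\Gamma$-invariant.
Thus $V$ is a direct sum of irreducible rational representations of $G$ of
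dimension at most~$5$. An element of prime power order $q$ acts with order $q$
on one of the summands, so the $q$-th cyclotomic polynomial has degree at
most $5$. Hence $G$ has no elements of order $9$ or of prime order greater
than $5$.

Suppose that $g\in G$ has order $p\in\{2,5\}$. It acts linearly, with $g^p=1$,
on the space dual to $H^0(X,-K_X)$, and multiplies the cubic form $f$ defining
$X$ by a constant $c$. This action is diagonalizable over the field obtained
by adjoining the $p$-th roots of unity to $\KK$, whose degree divides $4$. Let
$v$ be an eigenvector over this field, with eigenvalue $\lambda$. Then
$f(v)\neq 0$ by Lemma~\ref{lemma:points}, and
$cf(v)=f(\lambda v)=\lambda^3f(v)$. So all the eigenvalues have the same cube.
Being $p$-th roots of unity, they coincide, and $g$ acts trivially on $X$.
This contradiction shows that $G$ is a $3$-group.

Let $U$ be an irreducible summand of $V$ on which $G$ acts through a
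non-trivial quotient $H$. A central element $z\in H$ of order $3$ has no
non-zero fixed vectors in $U$, so $z^2+z+1=0$ on $U$. This makes $U$ a faithful
representation of $H$ over $\QQ(\omega)$ of dimension at most $2$. A $3$-group
has no irreducible complex representations of dimension $2$, so $H$ is abelian.
An abelian group with a faithful irreducible representation is cyclic, and
there are no elements of order $9$, so $H\cong\mumu_3$. As $\dim_{\QQ}U\ge 2$,
there are at most three such summands. Hence $G$ embeds into $\mumu_3^3$.
\end{proof}

\begin{proposition}\label{proposition:Bir}
Let $S$ be a non-trivial Severi--Brauer surface. Every finite subgroup
$G\subset\Bir(S)$ embeds into $\Aut(S)$ or into $\mumu_3^3$.
\end{proposition}

\begin{proof}
Take $X$ as in Theorem~\ref{theorem:MMP}. Every conic has a point over an
extension of degree at most $2$, so a conic bundle over a conic has a point
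over an extension of degree dividing $4$. By Lemma~\ref{lemma:points}, the
surface $X$ is therefore a del Pezzo surface. The number $K_X^2$ is the degree
of a zero-cycle on $X$, so by the same lemma it equals $3$, $6$, or $9$.
In degree $3$ we apply Lemma~\ref{lemma:degree-3}. In degree $9$, and by
Lemma~\ref{lemma:degree-6} also in degree $6$, the group $G$ acts faithfully on
a Severi--Brauer surface birational to $S$. Then $G$ embeds into $\Aut(S)$ by
Theorem~\ref{theorem:AW}(i).
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{proposition:Aut} and Lemma~\ref{lemma:example-Aut}, the
finite groups that embed into some $\Aut(S)$ are the groups $\mumu_m$ and
$G(m,d)$ with $(m,d)$ admissible. By Lemma~\ref{lemma:admissible} this is the
list in~(ii).

The proper subgroups of $\mumu_3^3$ are on this list. So~(iii) follows
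from~(ii), Proposition~\ref{proposition:Bir}, and
Lemma~\ref{lemma:example-Bir}.

Suppose that $\Bir(S)$ has an element of finite order $m$. By
Proposition~\ref{proposition:Bir}, either $\Aut(S)$ has an element of order
$m$, or $m\in\{1,3\}$; in the latter case $\Aut(S)$ has one too, by
Theorem~\ref{theorem:AW}(ii). Such an element lies in $\LL^*/\KK^*$ for a cubic
subfield $\LL$, so $m$ is admissible by Lemma~\ref{lemma:cubic-field}.
Conversely, every admissible $m$ occurs by Lemma~\ref{lemma:example-Aut}.
In view of Lemma~\ref{lemma:admissible}, this proves~(i).
\end{proof}

\end{document}
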